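\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Lengthening a Hyperbolic Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\startproof{{\medskip\noindent\bf Proof: }}
\def\endproof{$\spadesuit$\medskip}
\def\R{\mathbf{R}}
\def\HH{\mathbf{H}}
\def\vol{{\rm vol}}

\begin{document}
\maketitle
\begin{abstract}
We prove that adding a positive constant to all the edge lengths of a
hyperbolic simplex, of any dimension, produces a hyperbolic simplex of
larger volume. We give an optimal dimension-free bound for the growth
of the altitudes and an asymptotically sharp bound for the growth of
the volume. We also show that lengthening can decrease the volume of
arbitrarily small spherical simplices, and of convex octahedra.
These results answer questions of Schwartz and Walsh.
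\end{abstract}

\section{Introduction}

Daryl Cooper asked the following question: {\it If every edge of a
tetrahedron grows by the same amount, do the new lengths belong to a
tetrahedron of larger volume?\/}
Schwartz [{\bf S}] showed, with computer assistance, that they do. He
proved that adding $t$ to the edges of a Euclidean tetrahedron of mean
edge length $\ell$ multiplies the volume by at least $(1+t/\ell)^3$.
The appendix of [{\bf S}] contains an argument of Doyle and Rivin which
gives the qualitative statement in every dimension.

Three further questions are raised in [{\bf S}]. Are there hyperbolic
and spherical versions? Are there versions for other polyhedra, such as
the octahedron? (This one is due to Genevieve Walsh.) Do the results
about lengthening only some of the edges extend to higher dimensions?
We take these up in turn.

Call a list $\{d_{ij}\}$, with $0\le i<j\le n$, {\it hyperbolic\/} if
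it is the list of edge lengths of a nondegenerate simplex $\Delta_0$ in
hyperbolic space $\HH^n$. Its $t$-{\it lengthening\/} is the list
$\{d_{ij}+t\}$. Given two labeled simplices in the hyperboloid model,
there is one linear map carrying the vertices of the first to those of
the second. We call the induced projective map between the simplices
the {\it canonical map\/}.

\begin{theorem}\label{main}
For every $t>0$, the $t$-lengthening of a hyperbolic list is hyperbolic.
If $\Delta_t$ is the new simplex, then the canonical map
$\Delta_0\to\Delta_t$ strictly lengthens every nonzero tangent vector.
In particular, it increases the volume of the simplex and of each of
its faces of positive dimension.
\end{theorem}

There are two quantitative forms of this result. An {\it altitude\/} of
a simplex is the distance from a vertex to the totally geodesic
subspace spanned by some nonempty set of the other vertices.
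Define $\delta(h)\ge0$ by
\begin{equation}\label{delta}
\cosh\delta(h)=\cosh^2h,\qquad\text{equivalently}\qquad
\sinh h=\sqrt2\,\sinh\frac{\delta(h)}2 .
\end{equation}

\begin{theorem}\label{alt}
If $h_0$ and $h_t$ are corresponding altitudes of $\Delta_0$ and
$\Delta_t$, then
$$\delta(h_t)\ge\delta(h_0)+t.$$
For each $h_0>0$ and $t>0$, this is the best lower bound for $h_t$
which holds in all dimensions.
\end{theorem}

\begin{theorem}\label{volume}
Let $\Delta_0$ be a hyperbolic $n$-simplex with mean edge length $\ell$
and greatest edge length $D$. Then
$$
\frac{\vol(\Delta_t)}{\vol(\Delta_0)}\ge
\bigg(\frac{1+e^{-2D}}{1+e^{-2D-2t}}\bigg)^{(n+1)/2}
\prod_{m=1}^n\frac{1-x_me^{-t}}{1-x_m},
\qquad
x_m=\frac{me^{-2\ell}}{1+(m-1)e^{-\ell}}.
$$
For regular simplices of edge length $\ell$, the $n$th roots of the two
sides have the same limit as $n\to\infty$.
\end{theorem}

Shrinking the simplices, we recover the theorem of Doyle and Rivin as a
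limiting case. We do not recover the exact constant of Schwartz.
The Euclidean limit of Theorem \ref{volume} is only within a factor of
$n+1$ of $(1+t/\ell)^n$, and we have not found the best hyperbolic
volume bound in any fixed dimension $n\ge2$.

The sphere behaves differently. One might expect trouble only for
simplices which nearly fill a hemisphere, but it occurs at every scale.
Say that lengthening {\it decreases the volume\/} if the volume has
negative derivative at $t=0$.

\begin{theorem}\label{sphere}
There is a spherical tetrahedron whose volume decreases under
lengthening. For every $r>0$ there is also a spherical simplex, of some
dimension, which has this property and has diameter less than $r$.
In each case, some lengthening by an amount less than $r$ is not the
edge list of a spherical simplex.
\end{theorem}

Now consider a convex polyhedron in $\R^3$ with triangular faces.
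By Dehn's theorem [{\bf D}], its edge lengths are local coordinates for
its shape. So, for small $t$, its $t$-lengthening is again a convex
polyhedron of the same combinatorial type. A {\it separating
triangle\/} is a $3$-cycle of edges which does not bound a face.

\begin{theorem}\label{walsh}
Let $\Gamma$ be a triangulation of the $2$-sphere with a vertex of
valence at least $4$ which lies on no separating triangle. Then there
is a convex polyhedron of type $\Gamma$ whose volume decreases under
lengthening.
\end{theorem}

Schwartz suggested looking at the types which have convex realizations
with equilateral faces. There are eight strictly convex polyhedra of
this kind, the {\it deltahedra\/}.

\begin{corollary}\label{delta8}
Among the combinatorial types of the eight deltahedra, the tetrahedron
and the triangular bipyramid are the only ones for which small
lengthenings increase the volume of every convex realization.
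\end{corollary}

For the third question we treat one of the cases in [{\bf S}]. The
{\it vertex sum\/} at a vertex is the total length of the edges there.
Schwartz proved that lengthening just the edges at a vertex of least
vertex sum locally increases the volume of a Euclidean tetrahedron.

\begin{theorem}\label{tripod}
This statement is false for Euclidean simplices of all sufficiently
large even dimensions.
\end{theorem}

Here is where the ingredients come from. Doyle and Rivin use the fact
that Euclidean distance is conditionally negative definite, and the
same fact underlies the earlier work of Cailliez [{\bf C}] on adding a
constant to a distance matrix. We use instead the positive definiteness
of $e^{-d}$ on hyperbolic space, which follows from the work of
Faraut--Harzallah [{\bf FH}] and Schoenberg [{\bf Sc}]. Our comparison
of metrics is a case of the familiar monotonicity of the Hilbert
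metric. The proof of Theorem \ref{walsh} uses Maxwell's reciprocal
diagram of a wheel. No proof needs a computer.

In \S2 we prove Theorems \ref{main}, \ref{alt} and \ref{volume}.
In \S3, \S4 and \S5 we prove Theorems \ref{sphere}, \ref{walsh} and
\ref{tripod}. These sections are independent of each other.
\medskip

We close with two questions. Among hyperbolic $n$-simplices with a given
mean edge length, does the regular one have the least volume ratio
$\vol(\Delta_t)/\vol(\Delta_0)$? This would be the exact analogue of
Schwartz's inequality. Also, which triangulations have the property
that lengthening increases the volume of every convex realization? The
stacked ones do, and Theorem \ref{walsh} rules out many others, but we
do not have a full classification.

\section{Hyperbolic Simplices}

\subsection{Gram Matrices}

For a symmetric matrix $A$ we write $A(x,y)=x^TAy$ and $A(x)=A(x,x)$.
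We denote the standard basis vectors by $e_i$. Equip $\R^{n+1}$ with
the form
$$\langle X,Y\rangle=X_0Y_0-X_1Y_1-\dots-X_nY_n.$$
Then $\HH^n$ is the upper sheet of $\langle X,X\rangle=1$, and
$\langle X,Y\rangle=\cosh d(X,Y)$ there.

Given a list of positive numbers $\{d_{ij}\}$, set $d_{ii}=0$ and
$d_{ji}=d_{ij}$, and define
\begin{equation}
M=(\cosh d_{ij}),\qquad E=(e^{-d_{ij}}).
\end{equation}
The list is hyperbolic if and only if $M$ has one positive and $n$
negative eigenvalues. Indeed, this is the condition for $M$ to be the
Gram matrix of a basis $V_0,\dots,V_n$. These are unit vectors, and
they lie on one sheet because the entries of $M$ are positive.

Let $\Sigma=\{x\in\R^{n+1}:\ x_i\ge0,\ \sum x_i=1\}$. We parametrize the
simplex by
$$x\longmapsto M(x)^{-1/2}\sum x_iV_i,\qquad x\in\Sigma.$$
In these coordinates the canonical map is the identity. A vector $v$
tangent to $\Sigma$ at $x$ has squared length
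\begin{equation}\label{metric}
\frac{M(x,v)^2-M(x)M(v)}{M(x)^2}=\max_{s\in\R}\frac{-M(v+sx)}{M(x)}.
\end{equation}
The volume is $n+1$ times the Lebesgue measure of the cone over the
simplex. This gives the standard formula
\begin{equation}\label{volformula}
\vol=|\det M|^{1/2}\int_\Sigma M(x)^{-(n+1)/2}\,dx_1\cdots dx_n.
\end{equation}

\subsection{A Positive Kernel}

The next lemma is classical, but the proof is short.

\begin{lemma}\label{psd}
For any finite collection of points in a hyperbolic space, the matrix
$E$ is positive semidefinite.
\end{lemma}

\startproof
Write the points as $V_i=a_i(1,k_i)$, where $a_i>0$ and $\|k_i\|<1$. Then
$$\frac1{\cosh d_{ij}}=\frac1{a_ia_j}\sum_{m=0}^\infty(k_i\cdot k_j)^m.$$
By the Schur product theorem this matrix is positive semidefinite, and
so are its entrywise powers. With $s=1/\cosh d$ we have
$$e^{-d}=\frac{1-\sqrt{1-s^2}}{s}.$$
The power series of the right side has non-negative coefficients and
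converges on $[0,1]$. The result follows.
\endproof

\subsection{Proof of Theorem \ref{main}}

Let $M_t$ be the matrix of the lengthened list. Since
$$\cosh(d+t)=e^t\cosh d-e^{-d}\sinh t,$$
we have
\begin{equation}\label{key}
e^{-t}M_t=M-Q,\qquad
Q=e^{-t}\big((\sinh t)E+(\cosh t-1)I\big).
\end{equation}
The multiple of $I$ makes the diagonal entries agree.
By Lemma \ref{psd}, $Q$ is positive definite.

The form $M$ is negative definite on some $n$-dimensional subspace, and
by Equation \ref{key} so is $M_t$. Also $M_t(e_0)=1$. Hence $M_t$ has
one positive and $n$ negative eigenvalues, and the new list is
hyperbolic.

The expression in Equation \ref{metric} is unchanged when we multiply
the matrix by a positive constant. So we may compute lengths in
$\Delta_t$ using $B=M-Q$. Fix $x\in\Sigma$ and a nonzero tangent vector
$v$. Let $w=v+sx$ achieve the maximum in Equation \ref{metric} for $M$.
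The entries of $B$ are positive, and $Q$ is positive definite, so
$$-B(w)>-M(w)>0,\qquad 0<B(x)<M(x).$$
Therefore $-B(w)/B(x)>-M(w)/M(x)$. This says that $v$ is longer in
$\Delta_t$ than in $\Delta_0$, and completes the proof.

\subsection{Proof of Theorem \ref{alt}}

Let $h$ be the distance from $V_0$ to the subspace spanned by
$V_1,\dots,V_m$. Write $\delta=\delta(h)$.

\begin{lemma}\label{copies}
For all real $c_1,\dots,c_m$ we have
$$E\Big(e_0-\sum_{i=1}^mc_ie_i\Big)\ge1-e^{-\delta}.$$
\end{lemma}

\startproof
We rotate $V_0$ about the subspace into new dimensions. Write
$V_0=(\cosh h)P+(\sinh h)\nu_1$, where $P$ is the foot of the altitude
and $\nu_1$ is a spacelike unit vector orthogonal to $V_1,\dots,V_m$.
In a larger space, choose further spacelike unit vectors
$\nu_2,\dots,\nu_k$, orthogonal to each other and to $V_0,\dots,V_m$.
Define
$$Y_j=(\cosh h)P+(\sinh h)\nu_j,\qquad j=1,\dots,k.$$
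Then $Y_1=V_0$. Each of $V_1,\dots,V_m$ is equidistant from the points
$Y_j$. Distinct points $Y_j$ have inner product $\cosh^2h$, and so they
are $\delta$ apart.

By Lemma \ref{psd}, we can assign to each of these points $X$ a
Euclidean vector $\phi(X)$ so that $\phi(X)\cdot\phi(Y)=e^{-d(X,Y)}$.
Let
$$u=\phi(Y_1)-\frac1k\sum_{j=1}^k\phi(Y_j).$$
Then $u\cdot\phi(V_i)=0$ for $i=1,\dots,m$, and
$$u\cdot\phi(V_0)=\|u\|^2=\Big(1-\frac1k\Big)(1-e^{-\delta}).$$
By the Cauchy--Schwarz inequality,
$\|\phi(V_0)-\sum c_i\phi(V_i)\|^2\ge\|u\|^2$. Now let $k\to\infty$.
\endproof

Let all the quantities depend on $t$, and use a prime for the
derivative. Since $\sinh d=\cosh d-e^{-d}$, we have $M'=M-E$. This
equation is also correct on the diagonal, where both sides vanish.

Let $v=e_0-\sum_{i=1}^mc_ie_i$ be the vector such that $M(v,e_i)=0$ for
$i=1,\dots,m$. It represents $(\sinh h)\nu_1$, so
$$-M(v)=\sinh^2h=\cosh\delta-1.$$
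The derivative $v'$ lies in the span of $e_1,\dots,e_m$, and hence
$M(v,v')=0$. Lemma \ref{copies} now gives
$$(\cosh\delta)'=-M(v)+E(v)\ge\cosh\delta-e^{-\delta}=\sinh\delta.$$
Thus $\delta'\ge1$. Integrating, we get the inequality in
Theorem \ref{alt}.

For a regular simplex of edge length $\ell$, put $C=\cosh\ell$. The foot
$P$ is proportional to $V_1+\dots+V_m$, and so
$$\cosh^2h=\frac{mC^2}{1+(m-1)C}.$$
As $m\to\infty$, we have $\delta(h)\to\ell$, locally uniformly in
$\ell$. Given $h_0$, choose $\ell=\ell_m$ so that the altitude equals
$h_0$. Then $\ell_m\to\delta(h_0)$ and $\delta(h_t)\to\delta(h_0)+t$.
So the bound is optimal.

\subsection{Proof of Theorem \ref{volume}}

We estimate the two factors in Equation \ref{volformula} separately.
The ratio $\cosh(d+t)/\cosh d$ is increasing in $d$ and is at least $1$.
So, for $x\in\Sigma$,
\begin{equation}\label{lambda}
\frac{M_t(x)}{M(x)}\le\frac{\cosh(D+t)}{\cosh D}
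=e^t\,\frac{1+e^{-2D-2t}}{1+e^{-2D}}.
\end{equation}

Choose an ordering of the vertices. Let $h_m$ be the distance from $V_m$
to the span of $V_0,\dots,V_{m-1}$, and let $\delta_m$ be the value of
$\delta(h_m)$ at time $0$. The Gram--Schmidt process gives
\begin{equation}\label{GS}
|\det M|^{1/2}=\prod_{m=1}^n\sinh h_m.
\end{equation}
Define
$$\psi(y)=\frac{1-ye^{-t}}{1-y},\qquad
y_1=e^{-2d_{01}},\qquad y_m=e^{-\delta_m}\quad(m\ge2).$$
For $m\ge2$, Theorem \ref{alt} and Equation \ref{delta} show that
lengthening multiplies $\sinh h_m$ by at least
$$\frac{\sinh((\delta_m+t)/2)}{\sinh(\delta_m/2)}=e^{t/2}\psi(y_m).$$
Since $h_1=d_{01}$, it multiplies $\sinh h_1$ by
$$e^t\,\frac{1-y_1e^{-2t}}{1-y_1}\ge e^t\psi(y_1).$$
The exponential factors have product $e^{(n+1)t/2}$, and they cancel
against the one coming from Equation \ref{lambda}. Hence, for every
ordering,
\begin{equation}\label{ordered}
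\frac{\vol(\Delta_t)}{\vol(\Delta_0)}\ge
\bigg(\frac{1+e^{-2D}}{1+e^{-2D-2t}}\bigg)^{(n+1)/2}\prod_{m=1}^n\psi(y_m).
\end{equation}

\begin{lemma}\label{average}
The average of $y_m$ over all orderings is at least $x_m$.
\end{lemma}

\startproof
For $m=1$ this is Jensen's inequality, because $x_1=e^{-2\ell}$. Let
$m\ge2$, and let $q$ be the mean of the numbers $e^{-d_{ij}}$ with
$i<j$. By Lemma \ref{copies}, for every real $s$,
$$1-y_m\le E\big(e_m-s(e_0+\dots+e_{m-1})\big).$$
The average of the right side over all orderings is
$$1-2smq+s^2m\big(1+(m-1)q\big).$$
Taking $s=q/(1+(m-1)q)$, we see that the average of $y_m$ is at least
$mq^2/(1+(m-1)q)$. This is an increasing function of $q$, and
$q\ge e^{-\ell}$.
\endproof

The function
$$\log\psi(y)=\sum_{k=1}^\infty\frac{1-e^{-kt}}{k}\,y^k$$
is increasing and convex on $[0,1)$. Take logarithms in Equation
\ref{ordered}, average over the orderings, and apply Jensen's inequality
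and Lemma \ref{average}. This gives the inequality in
Theorem \ref{volume}.

It remains to compare the two sides for regular simplices. Put
$C=\cosh\ell$ and $\kappa=1-1/C$. We have
$$|\det M|=(C-1)^n(1+nC),\qquad M(x)=C(1-\kappa\|x\|^2).$$
So the volume is
$$\frac1{n!}\,\kappa^{n/2}\Big(n+\frac1C\Big)^{1/2}A,$$
where $A$ is the average of $(1-\kappa\|x\|^2)^{-(n+1)/2}$ over
$\Sigma$. We have $\kappa\|x\|^2\le\max x_i$, and each coordinate $x_i$
has density $n(1-s)^{n-1}$ on $[0,1]$. Hence, for $n\ge2$,
$$1\le A\le(n+1)\int_0^1n(1-s)^{(n-3)/2}\,ds=\frac{2n(n+1)}{n-1}.$$
Thus the $n$th root of the volume ratio tends to
$$\sqrt{\frac{1-1/\cosh(\ell+t)}{1-1/\cosh\ell}}
=\frac{1-e^{-\ell-t}}{1-e^{-\ell}}
\sqrt{\frac{1+e^{-2\ell}}{1+e^{-2\ell-2t}}}.$$
The $n$th root of our lower bound has the same limit, because $D=\ell$
and $x_m\to e^{-\ell}$. This completes the proof.

\subsection{The Euclidean Limit}

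For any list, the $n\times n$ matrix
$$\epsilon^{-2}\big(\cosh\epsilon d_{0i}\cosh\epsilon d_{0j}
-\cosh\epsilon d_{ij}\big),\qquad 1\le i,j\le n,$$
is positive definite exactly when $\{\epsilon d_{ij}\}$ is hyperbolic.
Its determinant is then $\epsilon^{-2n}|\det M|$. As $\epsilon\to0$ it
converges to the Euclidean Gram matrix
$\big((d_{0i}^2+d_{0j}^2-d_{ij}^2)/2\big)$.

So, if $\{d_{ij}\}$ comes from a Euclidean simplex, then
$\{\epsilon d_{ij}\}$ is hyperbolic for small $\epsilon$. Lengthen this
list by $\epsilon t$. The matrix above remains positive definite by
Theorem \ref{main}, and its determinant goes up by Theorem \ref{alt} and
Equation \ref{GS}. Hence its limit is positive definite, and
$\{d_{ij}+t\}$ comes from a Euclidean simplex. Our two inequalities
become $h_t\ge h_0+t/\sqrt2$ and
$$\frac{\vol(\Delta_t)}{\vol(\Delta_0)}\ge
\prod_{m=1}^n\Big(1+\frac m{m+1}\,\frac t\ell\Big)
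\ge\frac1{n+1}\Big(1+\frac t\ell\Big)^n.$$

\section{Spherical Simplices}

\subsection{A Criterion}

On the sphere we use the matrices
$$G=(\cos d_{ij}),\qquad S=(\sin d_{ij}).$$
A list of numbers in $(0,\pi)$ comes from a spherical simplex exactly
when $G$ is positive definite. Equation \ref{volformula} holds with $G$
in place of $M$. Under lengthening $G'=-S$, and so
\begin{equation}\label{sphder}
(\log\vol)'=-\frac12\,{\rm tr}(G^{-1}S)
+\frac{n+1}2\,{\rm avg}\,\frac{S(x)}{G(x)}.
\end{equation}
The average is with respect to the volume of the simplex.

\begin{lemma}\label{crit}
Let $U_0,\dots,U_n$ be distinct points in an open hemisphere. Suppose
that $\sum c_iU_i=0$ and $S(c)>0$. Let $t_0>0$ be sufficiently small.
Then there are spherical $n$-simplices, with edge lengths as close as we
like to the distances $d(U_i,U_j)$, whose volume decreases under
lengthening and whose $t_0$-lengthening is not spherical.
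\end{lemma}

\startproof
Let $G_0$ be the Gram matrix of the points, and normalize so that
$\|c\|=1$. Lengthening by $t$ changes the value of the form on $c$ from
$0$ to $-tS(c)+O(t^2)$. This is negative for $t=t_0$, and it remains
negative for all nearby lists. That proves the last statement.

For $\tau>0$, the matrix $G_0+\tau(I-cc^T)$ is positive semidefinite,
with kernel spanned by $c$. Multiply it on both sides by the positive
diagonal matrix which makes its diagonal entries equal to $1$. Call the
result $G_1$. Its kernel is spanned by a unit vector $c_1$, and we have
$G_1\to G_0$ and $c_1\to c$ as $\tau\to0$. The hemisphere condition says
that $G_0(x)>0$ on $\Sigma$. Fix $\tau$ so small that $G_1(x)>0$ on
$\Sigma$, and that the sine matrix of $G_1$ is positive on $c_1$.

For $\eta>0$, the matrix $G=(G_1+\eta I)/(1+\eta)$ is the Gram matrix of
a spherical simplex. As $\eta\to0$,
$$G^{-1}=\eta^{-1}c_1c_1^T+O(1).$$
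So ${\rm tr}(G^{-1}S)\to+\infty$, while the last term in Equation
\ref{sphder} stays bounded.
\endproof

\subsection{Tetrahedra}

Let $U_0$ be the north pole of the $2$-sphere. Let $U_1,U_2,U_3$ be
equally spaced on the circle of radius $R<\pi/2$ about $U_0$, and let
$s$ be the distance between two of them. The vector
$c=(3\cos R,-1,-1,-1)$ satisfies $\sum c_iU_i=0$, and
$$S(c)=6\sin s-18\cos R\sin R.$$
As $R\to\pi/2$ we have $s\to2\pi/3$, so $S(c)\to3\sqrt3$.
Lemma \ref{crit} now gives the tetrahedron in Theorem \ref{sphere}.

\subsection{Small Simplices}

\begin{lemma}\label{radial}
Let $J\subset(0,1)$ be any open interval. There are distinct
$a_1,\dots,a_k\in J$ and real $b_1,\dots,b_k$ such that
$$\sum_jb_ja_j=0,\qquad\sum_{i,j}b_ib_j\sqrt{1-a_i^2a_j^2}>0.$$
\end{lemma}

\startproof
Write $\sqrt{1-z^2}=1-\sum_{m\ge1}\alpha_mz^{2m}$. Here $\alpha_m>0$ and
$\sum\alpha_m=1$. If the lemma is false, then
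$$\Big(\sum_jb_j\Big)^2\le\sum_{m\ge1}\alpha_m\Big(\sum_jb_ja_j^{2m}\Big)^2$$
whenever $a_j\in J$ and $\sum b_ja_j=0$. Thus $\sum b_j$ is a bounded
linear function of the square summable sequence
$\big(\sqrt{\alpha_m}\sum b_ja_j^{2m}\big)$. By the Riesz representation
theorem, there is a bounded sequence $\gamma_m$ such that the function
$$f(a)=1-\sum_{m\ge1}\gamma_ma^{2m}$$
satisfies $\sum b_jf(a_j)=0$ whenever $\sum b_ja_j=0$. This means that
$f(a)=\beta a$ on $J$, for some constant $\beta$. Both sides are
analytic on $(-1,1)$, so they agree at $a=0$. But $f(0)=1$.
\endproof

We may assume $r<1$. Apply Lemma \ref{radial} with $J=(\cos(r/3),1)$.
Take a large integer $L$, and take orthonormal vectors $\nu$ and
$\nu_{jl}$ for $1\le j\le k$ and $1\le l\le L$. Consider the $2kL$ points
$$a_j\nu\pm\sqrt{1-a_j^2}\;\nu_{jl},$$
and give each one the coefficient $b_j/(2L)$. These points lie within
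$r/3$ of $\nu$, and their weighted sum is $(\sum b_ja_j)\nu=0$.

Two points with indices $(i,l)\ne(j,l')$ have inner product $a_ia_j$.
The pairs with equal indices have total weight $O(1/L)$. Hence
$$S(c)=\sum_{i,j}b_ib_j\sqrt{1-a_i^2a_j^2}+O(1/L),$$
which is positive for large $L$. Lemma \ref{crit} gives a simplex of
diameter less than $r$ with the desired properties. This completes the
proof of Theorem \ref{sphere}.

\section{Other Polyhedra}

\subsection{The Construction}

Our polyhedron will have one nearly flat vertex, placed so that
lengthening flattens it further. We use two classical results.
\begin{itemize}
\item (Steinitz; Barnette--Gr\"unbaum [{\bf BG}].) Every $3$-connected
planar graph is the graph of a convex polyhedron. Moreover, we may
prescribe any one face to be any convex polygon with the correct number
of sides.
\item (Dehn [{\bf D}]; Alexandrov [{\bf A}]; see also [{\bf W}].)
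Triangulate the faces of a convex polyhedron by diagonals. If an
assignment of velocities to the vertices preserves the lengths of all
the edges and these diagonals to first order, then it comes from an
infinitesimal isometry.
\end{itemize}

Let $K$ be the special vertex of $\Gamma$, and let $m\ge4$ be its
valence. The graph $\Gamma-K$ is $3$-connected. Otherwise two vertices
together with $K$ would separate $\Gamma$, and three vertices which
separate a triangulation span a separating triangle. The neighbors of
$K$ bound an $m$-sided face of $\Gamma-K$, and the other faces are
triangles.

Let $Y\subset\R^2$ be a convex $m$-gon with the origin in its interior.
List its vertices $y_i$ counterclockwise, with indices taken mod $m$.
We can choose $Y$ so that
\begin{equation}\label{bad}
\sum_i\|y_i\|>\sum_i\|y_i-y_{i-1}\|.
\end{equation}
To do this, put $m-1$ vertices on a short arc of the unit circle
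centered at $(1,0)$, and put the last one on the negative $x$-axis near
the origin. The left side is then near $m-1\ge3$, and the right side is
near $2$.

Let $\Pi$ be the polar polygon of $Y$. Its vertices $P_i$ are defined by
$P_i\cdot y_{i-1}=P_i\cdot y_i=1$. Choose a convex polyhedron
$Q\subset\{z\le0\}$ with graph $\Gamma-K$, whose $m$-sided face is $\Pi$.
Place $K$ at $(0,0,\epsilon)$. For small $\epsilon>0$, the convex hull
$Q_\epsilon$ of $Q$ and $K$ has type $\Gamma$.

\subsection{The Wheel}

Give the points $P_i$ planar velocities $u_i$, and give the origin a
planar velocity $u$. Let $a_i'$ be the rate of change of the distance
from the origin to $P_i$. Let $b_i'$ be the rate of change of the
distance from $P_i$ to $P_{i+1}$.

\begin{lemma}\label{wheel}
$\sum\|y_i\|\,b_i'=\sum\|y_i-y_{i-1}\|\,a_i'$.
\end{lemma}

\startproof
Let $\rho$ be the counterclockwise quarter turn. By polarity,
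$\rho y_i$ is a positive multiple of $P_{i+1}-P_i$, and
$\rho(y_{i-1}-y_i)$ is a positive multiple of $P_i$. So the two sides
are
$$\sum\rho y_i\cdot(u_{i+1}-u_i),\qquad
\sum\rho(y_{i-1}-y_i)\cdot(u_i-u).$$
These are equal, by summation by parts.
\endproof

\subsection{Proof of Theorem \ref{walsh}}

We write down the equations for the velocities of the vertices of
$Q_\epsilon$ under lengthening. Let $w_X$ be the velocity of a vertex
$X$ of $Q$. Write the velocity of $P_i$ as $(u_i,z_i)$, and the velocity
of $K$ as $(u,\zeta/\epsilon)$. For each edge $XX'$ of $Q$ we have
\begin{equation}\label{edge1}
(X-X')\cdot(w_X-w_{X'})=\|X-X'\|.
\end{equation}
For each edge $KP_i$ we have
\begin{equation}\label{edge2}
P_i\cdot(u_i-u)-\epsilon z_i+\zeta=\sqrt{\|P_i\|^2+\epsilon^2}.
\end{equation}
We remove the infinitesimal isometries by imposing $6$ fixed linear
conditions on the velocities $w_X$. A triangulation with $V$ vertices
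has $3V-6$ edges, so we now have a square linear system in the unknowns
$w_X$, $u$, $\zeta$. Its coefficients are continuous at $\epsilon=0$.

\begin{lemma}\label{invert}
At $\epsilon=0$ the system has a unique solution, and this solution has
$\zeta<0$.
\end{lemma}

\startproof
First replace the right sides by $0$. Then $b_i'=0$ and
$a_i'=-\zeta/\|P_i\|$. Lemma \ref{wheel} forces $\zeta=0$. So the planar
velocities $u$ and $u_i$ preserve, to first order, the sides of each
triangle formed by the origin and an edge of $\Pi$. Consecutive
triangles share a side, so these velocities come from one infinitesimal
isometry of the plane. The vertical velocities $z_i$ have no first order
effect on distances between vertices of $\Pi$. Hence the velocities
$w_X$ preserve all the diagonals of $\Pi$, as well as the edges of $Q$.
By the rigidity theorem and our normalization, they all vanish. Equation
\ref{edge2} then gives $u=0$. Thus the system is invertible.

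With the actual right sides, $b_i'=1$ and $a_i'=1-\zeta/\|P_i\|$.
Lemma \ref{wheel} gives
$$\zeta\sum_i\frac{\|y_i-y_{i-1}\|}{\|P_i\|}
=\sum_i\|y_i-y_{i-1}\|-\sum_i\|y_i\|.$$
The right side is negative, by Equation \ref{bad}.
\endproof

By Lemma \ref{invert}, as $\epsilon\to0$ the velocities $w_X$ and $u$
stay bounded, and $\zeta$ converges to a negative number. The volume of
$Q_\epsilon$ is a polynomial in the coordinates of the vertices, and its
partial derivative with respect to the height of $K$ is
${\rm area}(\Pi)/3$. Hence the derivative of the volume under
lengthening is
$$\frac{{\rm area}(\Pi)}3\,\frac\zeta\epsilon+O(1).$$
This is negative for small $\epsilon$. Theorem \ref{walsh} follows.
\medskip

\noindent{\bf Remark:}
After scaling the example up, we get a convex polyhedron of type
$\Gamma$ whose lengthening by exactly one unit is convex and has smaller
volume.

\subsection{Proof of Corollary \ref{delta8}}

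The tetrahedron is covered by [{\bf S}]. A convex triangular bipyramid
is the union of two tetrahedra, all of whose edges are edges of the
bipyramid, and lengthening increases the volume of each. The same
argument works for any stacked polyhedron.

The other six deltahedra are the octahedron, the pentagonal bipyramid,
the snub disphenoid, the triaugmented triangular prism, the
gyroelongated square bipyramid, and the icosahedron. Each has all
valences at least $4$ and has no separating triangle. So
Theorem \ref{walsh} applies.

\section{Lengthening at a Vertex}

Here we prove Theorem \ref{tripod}. Let $V_0,\dots,V_n$ be a Euclidean
simplex, and let $h$ be the distance from $V_0$ to the hyperplane of the
opposite facet. Then
$$h^2=\min_\lambda\Big(\sum_j\lambda_jd_{0j}^2
-\sum_{i<j}\lambda_i\lambda_jd_{ij}^2\Big).$$
The indices run from $1$ to $n$, and the minimum is over real $\lambda_j$
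with sum $1$. It is attained at the barycentric coordinates of the foot
of the altitude. If we lengthen only the edges at $V_0$, then the
opposite facet is unchanged and
\begin{equation}\label{foot}
(h^2)'=2\sum_j\lambda_jd_{0j},
\end{equation}
where $\lambda$ is the minimizer.

Let $\nu,\mu_1,\dots,\mu_L,\nu_1,\dots,\nu_L$ be orthonormal. Consider
the $2L$-simplex with vertices
$$V_0=0,\qquad A_j=\nu+2\mu_j,\qquad B_j=2\nu+5\nu_j,
\qquad j=1,\dots,L.$$
Divided by $L$, the vertex sums at $V_0$, $A_j$ and $B_j$ converge
respectively to
$$\sqrt5+\sqrt{29}<7.7,\qquad 2\sqrt2+\sqrt{30}>8.3,\qquad
5\sqrt2+\sqrt{30}>8.3.$$
So, for large $L$, the vertex sum is least at $V_0$.

By symmetry, the foot of the altitude gives some weight $\alpha/L$ to
each $A_j$, and weight $(1-\alpha)/L$ to each $B_j$. Here $\alpha$
minimizes
$$(2-\alpha)^2+\frac{4\alpha^2+25(1-\alpha)^2}{L}.$$
Thus $\alpha\to2$ as $L\to\infty$. The right side of Equation \ref{foot}
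converges to $2(2\sqrt5-\sqrt{29})$, which is negative. Hence, for all
large $L$, lengthening the edges at $V_0$ decreases the volume.

\section{References}

\noindent
[{\bf A}] A. D. Alexandrov, {\it Convex Polyhedra\/}, Springer (2005),
Chapter 10
\medskip

\noindent
[{\bf BG}] D. Barnette and B. Gr\"unbaum, {\it Preassigning the shape of
a face\/}, Pacific J. Math. {\bf 32} (1970) pp 299--306
\medskip

\noindent
[{\bf C}] F. Cailliez, {\it The analytical solution of the additive
constant problem\/}, Psychometrika {\bf 48} (1983) pp 305--308
\medskip

\noindent
[{\bf D}] M. Dehn, {\it \"Uber die Starrheit konvexer Polyeder\/},
Math. Ann. {\bf 77} (1916) pp 466--473
\medskip

\noindent
[{\bf FH}] J. Faraut and K. Harzallah, {\it Distances hilbertiennes
invariantes sur un espace homog\`ene\/}, Ann. Inst. Fourier {\bf 24}
(1974) pp 171--217
\medskip

\noindent
[{\bf Sc}] I. J. Schoenberg, {\it Metric spaces and positive definite
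functions\/}, Trans. Amer. Math. Soc. {\bf 44} (1938) pp 522--536
\medskip

\noindent
[{\bf S}] R. E. Schwartz, {\it Lengthening a Tetrahedron\/},
arXiv:1407.4104 (2014)
\medskip

\noindent
[{\bf W}] W. Whiteley, {\it Infinitesimally rigid polyhedra. I. Statics
of frameworks\/}, Trans. Amer. Math. Soc. {\bf 285} (1984) pp 431--465

\end{document}
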